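\documentclass[12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[english]{babel}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage{fullpage}
\usepackage{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\abs}[1]{\left\vert #1 \right\vert}
\newcommand{\norm}[1]{\left\Vert #1\right\Vert}
\newcommand{\Id}{\mathrm{Id}}
\DeclareMathOperator{\supp}{supp}
\def\cF{\mathcal{F}}\def\cG{\mathcal{G}}\def\cR{\mathcal{R}}\def\cV{\mathcal{V}}
\def\bN{\mathbb{N}}\def\bR{\mathbb{R}}\def\bZ{\mathbb{Z}}\def\bE{\mathbb{E}}\def\bP{\mathbb{P}}
\def\fc{\mathbf c}\def\fk{\mathbf k}\def\fn{\mathbf n}\def\fu{\mathbf u}\def\fv{\mathbf v}
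\def\fx{\mathbf x}\def\fy{\mathbf y}\def\fz{\mathbf z}
\def\falpha{{\boldsymbol\alpha}}\def\fgamma{{\boldsymbol\gamma}}\def\fdelta{{\boldsymbol\delta}}
\def\flambda{{\boldsymbol\lambda}}\def\fmu{{\boldsymbol\mu}}
\def\foo{{\boldsymbol 0}}\def\fone{{\boldsymbol 1}}

\title{Stochastic reconstruction on rectangular increments,\\ one direction at a time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the stochastic reconstruction theorem on rectangular increments of Bellingeri and Kern. The reconstruction is a composition of one-directional operators, each a limit of Riemann sums built from a smooth partition of unity. The only result we quote is Burkholder's inequality for ordinary martingales.
\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Stochastic reconstruction and Riemann sums}

Hairer's reconstruction theorem \cite{Hai14} glues a family of distributions $(F_\fx)$, called a germ, into one distribution that resembles $F_\fx$ near each point $\fx$. Caravenna and Zambotti \cite{CZ20} isolated the compatibility condition behind it, known as coherence. For random germs, cancellations allow one to weaken this condition, as Kern \cite{Ker21} showed by adapting L\^e's stochastic sewing lemma \cite{Le20}. Bellingeri and Kern \cite{BK24} then formulated coherence through the rectangular increments $\square^\theta_{\fx,\fy}F$, $\theta\subset\{1,\dots,d\}$, with a separate scale in each direction. Their version can multiply a Brownian sheet by a deterministic distribution, and they use it to solve a hyperbolic SPDE containing both Walsh and Young integrals.

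Here is their theorem in simplified form. The notation is explained in Section \ref{sec:prelim}, and the full statement is Theorem \ref{thm:main}.

\begin{theorem}[\cite{BK24}]\label{thm:intro}
Let $2\le m<\infty$, $\alpha<0$, $\gamma\ge\alpha$ and $\delta\ge0$, with $\gamma>-\frac12$ and $\gamma+\delta>0$. Suppose that a germ $F$, adapted to a commuting filtration, satisfies
\[
\norm{\bE^\eta_\fx\square^\theta_{\fx,\fy}F(\psi^\flambda_\fy)}_m\lesssim\prod_{i=1}^d\lambda_i^\alpha\prod_{i\in\theta}(\abs{x_i-y_i}+\lambda_i)^{\gamma-\alpha}\prod_{i\in\eta}(\abs{x_i-y_i}+\lambda_i)^{\delta},\qquad\eta\subset\theta.
\]
Then there is exactly one family of adapted germs $\cR^\theta(F)$ such that $\cR^\emptyset(F)=F$, $\cR^\theta_\fx(F)$ does not depend on $(x_i)_{i\in\theta}$, and
\[
\Big\Vert\bE^\eta_\fx\sum_{\hat\theta\subset\theta}(-1)^{\sharp\hat\theta}\cR^{\hat\theta}_\fx(F)(\psi^\flambda_\fz)\Big\Vert_m\lesssim\prod_{i\in\theta}\lambda_i^\gamma\prod_{i\in\eta}\lambda_i^\delta\prod_{i\notin\theta}\lambda_i^\alpha
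\]
whenever $\eta\subset\theta$ and $x_i=z_i$ for $i\in\theta$.
\end{theorem}

The proof in \cite{BK24}, the only one we know of, refines all directions at once. It expands test functions in tensor products of Daubechies wavelets and computes the mixed differences of a sequence indexed by $\bN^d$. It concludes with a multiparameter Burkholder--Davis--Gundy inequality and a multiparameter Cauchy criterion, both taken from \cite{BHK23}.

We replace all of this by two observations. First, coherence is assumed for all test functions in a ball of $C^r$, so we may multiply test functions by cut-offs. Given a smooth partition of unity $\sum_k\chi(\cdot-k)=1$ on the line, we set
\begin{equation}\label{eq:introR}
(\cR^iF)_\fx(\psi)=\lim_{n\to\infty}\sum_kF_{(x_1,\dots,x_{i-1},\,k2^{-n},\,x_{i+1},\dots,x_d)}\big(\chi(2^nu_i-k)\,\psi(\fu)\big).
\end{equation}
The difference of two consecutive sums consists of increments of $F$ tested against bumps of width about $2^{-n}$. Coherence controls these terms directly, without orthogonality, refinement equations or vanishing moments.

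Second, $\cR^i$ commutes with increments in the other directions and with conditional expectations, so it can be iterated. If $\cR^\theta$ is the composition of the $\cR^i$, $i\in\theta$, then the alternating sum in Theorem \ref{thm:intro} is
\[
\prod_{i\in\theta}(\Id-\cR^i)F.
\]
Each factor improves the bound in its own direction and preserves it in the others. The theorem thus follows from a single one-parameter estimate, used once per direction.

\begin{remark}
Several ingredients come from earlier work. Telescoping dyadic Riemann sums is the usual proof of the sewing lemma \cite{Gub04,FdLP06}, and combining it with Burkholder's inequality is L\^e's idea \cite{Le20}. Splitting a sum into residue classes to absorb a lag in measurability is done in \cite{Ker21,Ger20}. Chouk and Gubinelli \cite{CG14} build a deterministic two-parameter sewing map from one-parameter ones; see also \cite{HT26}. In \cite{Ker21,BHK23}, commuting filtrations serve to iterate a martingale inequality over the directions. We use them to iterate the whole reconstruction. Finally, gluing local approximations by a partition of unity goes back at least to Whitney \cite{Whi34}, and we claim no priority for that device.
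\end{remark}

\begin{remark}
The deterministic reconstruction theorem with a single scale has wavelet-free proofs based on mollifiers or semigroups \cite{OW19,CZ20,ZK23,Hos23}. Kern \cite{Ker21} suggested that mollification should also work for his stochastic theorem. Cut-offs have the advantage that they never enlarge the support of a test function. Hence \eqref{eq:introR} is adapted without any right-continuity of the filtration, and no safety margin is needed around supports.
\end{remark}

\subsection{Outline of the paper}

Section \ref{sec:prelim} introduces germs, the partition of unity and a martingale estimate. In Section \ref{sec:rec} we state the theorem, construct $\cR^i$, and deduce existence and uniqueness. We do not revisit the applications given in \cite{BK24}.

\subsection*{Notation}

We follow the notation of \cite{BK24} where possible. Vectors are written in bold, and $[d]=\{1,\dots,d\}$. Inequalities, maxima and products of vectors are taken componentwise. For $\theta\subset[d]$ we write $\sharp\theta$ for its cardinality, $\theta^c=[d]\setminus\theta$, $\fx_\theta=(x_i)_{i\in\theta}$, and
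\[
\flambda^\fgamma_\theta=\prod_{i\in\theta}\lambda_i^{\gamma_i},\qquad\flambda^\fgamma=\flambda^\fgamma_{[d]}.
\]
We fix $T>0$, an integer $r\ge1$, an exponent $2\le m<\infty$ and a probability space $(\Omega,\cF,\bP)$. The norm of $L_m=L_m(\Omega)$ is $\norm{\cdot}_m$, and measurability is understood up to null sets. The space $C^r_c(U)$ consists of the $C^r$ functions with compact support in the open set $U$, and $\norm{\psi}_{C^r}=\sum_{\abs{\fk}\le r}\norm{\partial^\fk\psi}_\infty$. The variable of a test function is called $\fu$. Unless stated otherwise, constants in $\lesssim$ depend only on $d$, $r$, $m$ and the exponents $\falpha,\fgamma,\fdelta$ introduced below.

\section{Preliminaries}\label{sec:prelim}

\subsection{Rectangular increments of germs}

A \emph{germ} is a family $G=(G_\fx)_{\fx\in[0,T]^d}$ of linear maps $G_\fx\colon C^r_c((0,T)^d)\to L_m$. Such a map is a \emph{random distribution of order $r$} if, on the functions supported in any given compact set, it is bounded with respect to $\norm{\cdot}_{C^r}$. This is the definition of \cite{Ker21}, and the sense in which the proof in \cite{BK24} produces random distributions. Pathwise versions are discussed in Remark \ref{rem:path}.

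Let $\pi^i_t\fx$ be the point $\fx$ with its $i$-th coordinate replaced by $t$. Let $\pi^\theta_\fy\fx$ be the point $\fx$ with $\fx_\theta$ replaced by $\fy_\theta$. The rectangular increments of $G$ are
\[
\square^\theta_{\fx,\fy}G=\sum_{\theta'\subset\theta}(-1)^{\sharp(\theta\setminus\theta')}G_{\pi^{\theta'}_\fy\fx}.
\]
In particular $\square^\emptyset_{\fx,\fy}G=G_\fx$. Sorting the terms according to whether $\theta'$ contains $i$ gives
\begin{equation}\label{eq:square}
\square^{\theta\cup\{i\}}_{\pi^i_t\fx,\,\pi^i_{t'}\fy}G=\square^\theta_{\pi^i_{t'}\fx,\,\fy}G-\square^\theta_{\pi^i_t\fx,\,\fy}G\qquad\text{for }i\notin\theta.
\end{equation}

For $\fy\in[0,T]^d$ and $\flambda\in(0,1]^d$ we set
\[
\psi^\flambda_\fy(\fu)=\flambda^{-\fone}\psi\Big(\frac{u_1-y_1}{\lambda_1},\dots,\frac{u_d-y_d}{\lambda_d}\Big),\qquad Q(\fy,\flambda)=(0,T)^d\cap\prod_{i=1}^d(y_i,y_i+\lambda_i).
\]
It is convenient to put the scaling into the norm instead of the function. We define
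\[
\abs{\varphi}_\flambda=\flambda^\fone\sum_{\abs{\fk}\le r}\flambda^\fk\norm{\partial^\fk\varphi}_\infty,\qquad\text{so that}\qquad\vert\psi^\flambda_\fy\vert_\flambda=\norm{\psi}_{C^r}.
\]

\subsection{A partition of unity}

Fix a smooth function $H$ on $\bR$ equal to $0$ on $(-\infty,1]$ and to $1$ on $[2,\infty)$. Put
\[
\chi(v)=H(v)-H(v-1),\qquad\chi_{n,k}(v)=\chi(2^nv-k),\qquad n\in\bN,\ k\in\bZ.
\]
Then $\sum_k\chi_{n,k}=1$, and $\chi_{n,k}$ vanishes outside the open interval $\big((k+1)2^{-n},(k+3)2^{-n}\big)$. Comparing two such intervals, we see that
\begin{equation}\label{eq:overlap}
\chi_{n,k}\,\chi_{n+1,l}\neq0\quad\Longrightarrow\quad 2k\le l\le2k+4.
\end{equation}
When a direction $i$ has been fixed, we regard $\chi_{n,k}$ as a function of $u_i$, and we write $\flambda[h]$ for the vector $\flambda$ with $\lambda_i$ replaced by $h$. The Leibniz rule gives
\begin{equation}\label{eq:leibniz}
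\abs{\chi_{n,k}\,\chi_{n+1,l}\,\varphi}_{\flambda[h]}\lesssim\frac h{\lambda_i}\abs{\varphi}_\flambda\qquad\text{for }0<h\le\lambda_i\wedge(4\cdot2^{-n}).
\end{equation}
Sums over $k$ and $l$ always run over the finitely many indices for which the test function is not zero.

\subsection{Commuting filtrations}

Let $(\cF_\fx)_{\fx\in[0,T]^d}$ be an increasing family of sub-$\sigma$-algebras of $\cF$. Its marginal filtrations are $\cF^i_t=\bigvee_\fx\cF_{\pi^i_t\fx}$, extended as constants for $t\le0$ and for $t\ge T$. We write $\bE^i_t=\bE[\,\cdot\mid\cF^i_t]$. Throughout, the filtration is \emph{commuting}, which means that $\bE^i_t\bE^j_s=\bE^j_s\bE^i_t$ for all $i,j,s,t$. We set $\bE^\eta_\fx=\prod_{i\in\eta}\bE^i_{x_i}$, a contraction on $L_m$. If $X$ is $\cF^i_t$-measurable, then so is $\bE^\eta_\fx X$, because
\begin{equation}\label{eq:commute}
\bE^i_t\bE^\eta_\fx X=\bE^\eta_\fx\bE^i_tX=\bE^\eta_\fx X.
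\end{equation}

\begin{definition}
A germ $G$ is \emph{adapted} if $G_\fx(\varphi)$ is $\cF_{\fx\vee\fv}$-measurable whenever $\fv\in[0,T]^d$ and $\supp\varphi\subset\{\fu\le\fv\}$.
\end{definition}

Burkholder's inequality \cite{Bur66} states that $\norm{\sum_kD_k}_m\le C_m\Vert(\sum_kD_k^2)^{1/2}\Vert_m$ for every finite martingale difference sequence $(D_k)$. We use it in the following form, a variant of the estimate underlying \cite{Le20}.

\begin{lemma}\label{lem:mart}
Let $(\cG_k)_{k\in\bZ}$ be a filtration and let $(Z_k)_{k\in\bZ}$ be random variables, at most $M$ of which are non-zero. Suppose that $Z_k$ is $\cG_{k+3}$-measurable, $\norm{Z_k}_m\le a$ and $\norm{\bE[Z_k\mid\cG_k]}_m\le b$. Then
\[
\Big\Vert\sum_kZ_k\Big\Vert_m\lesssim Mb+M^{1/2}a.
\]
\end{lemma}

\begin{proof}
The sum of the $\bE[Z_k\mid\cG_k]$ has norm at most $Mb$. The variables $D_k=Z_k-\bE[Z_k\mid\cG_k]$ satisfy $\norm{D_k}_m\le2a$, and they are martingale differences along each residue class of $k$ modulo $3$. By Burkholder's inequality and the triangle inequality in $L_{m/2}$, each class contributes at most $C_m(\sum_k\norm{D_k}_m^2)^{1/2}\le2C_mM^{1/2}a$.
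\end{proof}

\section{The stochastic reconstruction theorem}\label{sec:rec}

\subsection{Coherent germs and statement of the theorem}

From now on we fix $\falpha,\fgamma,\fdelta\in\bR^d$ with
\begin{equation}\label{eq:param}
\falpha<\foo,\qquad\fgamma\ge\falpha,\qquad\fdelta\ge\foo,\qquad\fgamma>-\tfrac12\fone,\qquad\fgamma+\fdelta>\foo.
\end{equation}

\begin{definition}[{\cite[Definition 3.8]{BK24}}]
An adapted germ $F$ is \emph{stochastic $(\falpha,\fgamma,\fdelta)$-coherent} if there is a finite constant $C$ such that
\begin{equation}\label{eq:coherence}
\norm{\bE^\eta_\fx\square^\theta_{\fx,\fy}F(\psi^\flambda_\fy)}_m\le C\norm{\psi}_{C^r}\flambda^\falpha\prod_{i\in\theta}(\abs{x_i-y_i}+\lambda_i)^{\gamma_i-\alpha_i}\prod_{i\in\eta}(\abs{x_i-y_i}+\lambda_i)^{\delta_i}
\end{equation}
for all $\eta\subset\theta\subset[d]$, $\flambda\in(0,1]^d$, $\fx,\fy\in[0,T]^d$ with $\fx_\theta\le\fy_\theta$, and $\psi\in C^r$ supported in $[0,1]^\theta\times[-1,1]^{\theta^c}$ with $\supp\psi^\flambda_\fy\subset(0,T)^d$. The smallest such $C$ is denoted by $\norm{F}$.
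\end{definition}

A germ that is coherent in the sense of \cite{BK24} satisfies this definition after restriction to $(0,T)^d$.

\begin{theorem}\label{thm:main}
Assume \eqref{eq:param} and let $F$ be stochastic $(\falpha,\fgamma,\fdelta)$-coherent. There are random distributions $\cR^\theta_\fx(F)$ of order $r$ on $(0,T)^d$, for $\theta\subset[d]$ and $\fx\in[0,T]^d$, with the following properties.
\begin{enumerate}
\item $\cR^\emptyset_\fx(F)=F_\fx$.
\item $\cR^\theta_\fx(F)$ does not depend on $\fx_\theta$.
\item Each germ $\cR^\theta(F)$ is adapted.
\item Let $\eta\subset\theta\neq\emptyset$, $\flambda\in(0,1]^d$ and $\fx,\fz\in[0,T]^d$ with $\fx_\theta=\fz_\theta$. For every $\psi\in C^r_c((0,1)^\theta\times(-1,1)^{\theta^c})$ with $\supp\psi^\flambda_\fz\subset(0,T)^d$,
\begin{equation}\label{eq:main}
\Big\Vert\bE^\eta_\fx\sum_{\hat\theta\subset\theta}(-1)^{\sharp\hat\theta}\cR^{\hat\theta}_\fx(F)(\psi^\flambda_\fz)\Big\Vert_m\lesssim\norm{F}\norm{\psi}_{C^r}\flambda^\fgamma_\theta\,\flambda^\fdelta_\eta\,\flambda^\falpha_{\theta^c}.
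\end{equation}
\end{enumerate}
The family is unique in the following sense. Let $q\ge r$, and let a second family of random distributions of order $q$ satisfy 1--3. Suppose that it satisfies \eqref{eq:main}, with some constant and with $\norm{\psi}_{C^q}$ in place of $\norm{\psi}_{C^r}$, whenever $\supp\psi\subset[\frac14,\frac34]^d$ and $[\fz-\flambda,\fz+\flambda]\subset[0,T]^d$. Then the two families agree on $C^q_c((0,T)^d)$.
\end{theorem}

\begin{remark}
This contains \cite[Theorem 3.12]{BK24}. There $r$ is the least integer with $r+\alpha_i>0$ for all $i$, and property 4 is stated for $\psi\in C^{rd}$ supported in $[\frac14,\frac34]^\theta\times[-\frac34,\frac34]^{\theta^c}$. We obtain existence for a larger class of test functions, with no loss of derivatives. Our uniqueness statement with $q=rd$ implies theirs.
\end{remark}

\subsection{Reconstruction in one direction}

Fix a direction $i\in[d]$. The following lemma is the only place where a limit is constructed. The variables $u_j$, $j\ne i$, play no role in it.

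\begin{lemma}\label{lem:one}
Let $Q=Q(\fy,\flambda)$ and $s=y_i$. Let $g_t\colon C^r_c(Q)\to L_m$, $t\in[s,T]$, be linear maps, and let $K\ge0$. Assume that:
\begin{enumerate}[(a)]
\item $g_t(\varphi)$ is $\cF^i_{t\vee v}$-measurable whenever $\supp\varphi\subset\{u_i\le v\}$;
\item if $0<h\le\lambda_i$, $s\le t\le t'\le(t+h)\wedge T$ and $\supp\varphi\subset\{t'<u_i<t'+h\}$, then
\[
\norm{(g_{t'}-g_t)(\varphi)}_m\le K\abs{\varphi}_{\flambda[h]}h^{\gamma_i},\qquad\norm{\bE^i_t(g_{t'}-g_t)(\varphi)}_m\le K\abs{\varphi}_{\flambda[h]}h^{\gamma_i+\delta_i}.
\]
\end{enumerate}
Then for each $\varphi\in C^r_c(Q)$ the limit $J(\varphi)=\lim_{n\to\infty}\sum_kg_{k2^{-n}}(\chi_{n,k}\varphi)$ exists in $L_m$, and
\begin{equation}\label{eq:one}
\norm{(g_s-J)(\varphi)}_m\lesssim K\abs{\varphi}_\flambda\lambda_i^{\gamma_i},\qquad\norm{\bE^i_s(g_s-J)(\varphi)}_m\lesssim K\abs{\varphi}_\flambda\lambda_i^{\gamma_i+\delta_i}.
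\end{equation}
\end{lemma}

\begin{proof}
Put $t_{n,k}=s\vee k2^{-n}$ and
\[
A_n=\sum_kg_{t_{n,k}}(\chi_{n,k}\varphi).
\]
The support of $\varphi$ has positive distance from $\{u_i=s\}$. For large $n$, all terms therefore have $t_{n,k}=k2^{-n}$, and $A_n$ is the sum in the statement. At the other end, choose $N\in\bN$ with $\lambda_i\le2^{-N}<2\lambda_i$. If $\chi_{N,k}\varphi\ne0$, then $(k+1)2^{-N}<s+\lambda_i$, so $t_{N,k}=s$. Hence $A_N=g_s(\varphi)$, and it remains to sum the differences $A_{n+1}-A_n$ over $n\ge N$.

Fix $n\ge N$. Write $\varepsilon=2^{-n}$ and $h=\lambda_i\wedge4\varepsilon$, so that $\varepsilon/2\le h\le4\varepsilon$. Inserting each partition of unity into the other sum and using \eqref{eq:overlap}, we get
\[
A_{n+1}-A_n=\sum_kZ_k,\qquad Z_k=\sum_{l=2k}^{2k+4}\big(g_{t_{n+1,l}}-g_{t_{n,k}}\big)(\chi_{n,k}\,\chi_{n+1,l}\,\varphi).
\]
Consider one term, and write $t=t_{n,k}$ and $t'=t_{n+1,l}$. Since $l\ge2k$, we have $t\le t'$. On the support of the test function we have $u_i>t'$, $u_i<s+\lambda_i$ and $u_i\le(k+3)\varepsilon$. Thus
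\[
t\le t'<u_i<t+h
\]
there, and (b) applies. Together with \eqref{eq:leibniz} it gives
\[
\norm{Z_k}_m\lesssim K\abs{\varphi}_\flambda\frac\varepsilon{\lambda_i}\,\varepsilon^{\gamma_i},\qquad\Vert\bE^i_{t_{n,k}}Z_k\Vert_m\lesssim K\abs{\varphi}_\flambda\frac\varepsilon{\lambda_i}\,\varepsilon^{\gamma_i+\delta_i}.
\]
By (a), $Z_k$ is $\cF^i_{t_{n,k+3}}$-measurable. At most $\lambda_i/\varepsilon+3\le7\lambda_i/\varepsilon$ of the $Z_k$ are non-zero. Lemma \ref{lem:mart} with $\cG_k=\cF^i_{t_{n,k}}$ yields
\[
\norm{A_{n+1}-A_n}_m\lesssim K\abs{\varphi}_\flambda\big(\varepsilon^{\gamma_i+\delta_i}+\lambda_i^{-1/2}\varepsilon^{\gamma_i+1/2}\big).
\]
Since $s\le t_{n,k}$, the tower property and the triangle inequality yield
\[
\norm{\bE^i_s(A_{n+1}-A_n)}_m\lesssim K\abs{\varphi}_\flambda\,\varepsilon^{\gamma_i+\delta_i}.
\]
The exponents $\gamma_i+\delta_i$ and $\gamma_i+\frac12$ are positive, so $(A_n)$ converges. Summing over the dyadic $\varepsilon<2\lambda_i$ and using $\lambda_i^{\delta_i}\le1$ proves \eqref{eq:one}.
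\end{proof}

To iterate the lemma, we record the set $\kappa$ of directions that have already been treated. In those directions, the improved bound is required to hold without taking an increment.

\begin{definition}\label{def:N}
Let $\kappa\subset[d]$. A choice of $\theta\subset\kappa^c$, $\eta\subset\kappa\cup\theta$, $\flambda\in(0,1]^d$ and $\fx,\fy\in[0,T]^d$ is \emph{$\kappa$-admissible} if
\[
x_j=y_j\quad\text{for }j\in\kappa,\qquad x_j\le y_j\le x_j+\lambda_j\quad\text{for }j\in\theta.
\]
For a germ $G$, let $N_\kappa(G)\in[0,\infty]$ be the smallest constant such that
\begin{equation}\label{eq:N}
\norm{\bE^\eta_\fx\square^\theta_{\fx,\fy}G(\varphi)}_m\le N_\kappa(G)\abs{\varphi}_\flambda\,\flambda^\fgamma_{\kappa\cup\theta}\,\flambda^\fdelta_\eta\,\flambda^\falpha_{(\kappa\cup\theta)^c}
\end{equation}
for all $\kappa$-admissible choices and all $\varphi\in C^r_c(Q(\fy,\flambda))$. Let $\cV$ be the vector space of adapted germs with $N_\emptyset(G)<\infty$.
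\end{definition}

By a partition of unity, every test function is a finite sum of functions supported in boxes $Q(\fy,\fone)$. Taking $\theta=\emptyset$ in \eqref{eq:N} then shows that $G_\fx$ is a random distribution of order $r$ whenever $G\in\cV$.

\begin{proposition}\label{prop:step}
For $G\in\cV$, $\fx\in[0,T]^d$ and $\varphi\in C^r_c((0,T)^d)$, the limit
\begin{equation}\label{eq:Ri}
(\cR^iG)_\fx(\varphi)=\lim_{n\to\infty}\sum_kG_{\pi^i_{k2^{-n}}\fx}(\chi_{n,k}\varphi)
\end{equation}
exists in $L_m$. It defines a linear map $\cR^i\colon\cV\to\cV$ with $N_\emptyset(\cR^iG)\lesssim N_\emptyset(G)$, and
\begin{equation}\label{eq:step}
N_{\kappa\cup\{i\}}(G-\cR^iG)\lesssim N_\kappa(G)\qquad\text{for all }\kappa\not\ni i.
\end{equation}
\end{proposition}

For large $n$, the points $k2^{-n}$ occurring in \eqref{eq:Ri} lie in $[0,T]$, so the sums make sense.

\begin{proof}
Let $i\notin\kappa$ and $N_\kappa(G)<\infty$. Fix a $(\kappa\cup\{i\})$-admissible choice $(\theta,\eta,\flambda,\fx,\fy)$, so that $i\notin\theta$ and $x_i=y_i=s$. Put $\eta'=\eta\setminus\{i\}$ and
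\[
g_t(\varphi)=\bE^{\eta'}_\fx\square^\theta_{\pi^i_t\fx,\,\fy}G(\varphi),\qquad K=N_\kappa(G)\,\flambda^\fgamma_{\kappa\cup\theta}\,\flambda^\fdelta_{\eta'}\,\flambda^\falpha_{(\kappa\cup\theta\cup\{i\})^c}.
\]
We check the assumptions of Lemma \ref{lem:one}. All base points in the increment have $i$-th coordinate $t$, so (a) follows from adaptedness and \eqref{eq:commute}. For (b), put $\fx'=\pi^i_t\fx$ and $\fy'=\pi^i_{t'}\fy$. By \eqref{eq:square},
\[
g_{t'}-g_t=\bE^{\eta'}_{\fx'}\square^{\theta\cup\{i\}}_{\fx',\fy'}G,\qquad\bE^i_t(g_{t'}-g_t)=\bE^{\eta'\cup\{i\}}_{\fx'}\square^{\theta\cup\{i\}}_{\fx',\fy'}G.
\]
At scale $\flambda[h]$, both right-hand sides correspond to $\kappa$-admissible choices, and the test function in (b) is supported in $Q(\fy',\flambda[h])$. So (b) is a special case of \eqref{eq:N}, and the lemma applies.

Take first $\kappa=\theta=\eta=\emptyset$ and $\flambda=\fone$. Then $g_t=G_{\pi^i_t\fx}$, and the lemma shows that \eqref{eq:Ri} converges for $\varphi\in C^r_c(Q(\fy,\fone))$ when $x_i=y_i$. The sums do not depend on $x_i$ and are linear in $\varphi$, so they converge for all $\fx$ and $\varphi$. If $\supp\varphi\subset\{\fu\le\fv\}$, every term has $k2^{-n}<v_i$ and is therefore $\cF_{\fx\vee\fv}$-measurable. Hence $\cR^iG$ is adapted.

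Now return to a general choice. The increment $\square^\theta$ does not involve the $i$-th coordinate, and $\bE^{\eta'}_\fx$ is continuous on $L_m$. Both therefore commute with the limit \eqref{eq:Ri}, and
\[
(g_s-J)(\varphi)=\bE^{\eta'}_\fx\square^\theta_{\fx,\fy}(G-\cR^iG)(\varphi).
\]
The two bounds in \eqref{eq:one} give \eqref{eq:step}, in the cases $i\notin\eta$ and $i\in\eta$ respectively.

It remains to bound $\bE^\eta_\fx\square^\theta_{\fx,\fy}\cR^iG(\varphi)$ for an $\emptyset$-admissible choice. If $i\in\theta$, it vanishes, because $(\cR^iG)_\fx$ does not depend on $x_i$. If $i\notin\theta$, it does not depend on $x_i$, so we may take $x_i=y_i$. The choice is then also $\{i\}$-admissible. Writing $\cR^iG=G-(G-\cR^iG)$ and using $\lambda_i^{\gamma_i}\le\lambda_i^{\alpha_i}$, we obtain
\[
N_\emptyset(\cR^iG)\le N_\emptyset(G)+N_{\{i\}}(G-\cR^iG)\lesssim N_\emptyset(G).\qedhere
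\]
\end{proof}

\subsection{Proof of the theorem}

\begin{proof}[Proof of Theorem \ref{thm:main}]
\emph{Existence.} For an $\emptyset$-admissible choice, $\abs{x_j-y_j}+\lambda_j$ lies between $\lambda_j$ and $2\lambda_j$ for $j\in\theta$. So \eqref{eq:coherence} gives $N_\emptyset(F)\lesssim\norm{F}$, and $F\in\cV$. For $\theta=\{i_1<\dots<i_p\}$ define
\[
\cR^\theta(F)=\cR^{i_p}\cdots\cR^{i_1}F\in\cV,\qquad\cR^\emptyset(F)=F.
\]
These germs are adapted and consist of random distributions of order $r$. By \eqref{eq:Ri}, the operator $\cR^i$ removes the dependence on $x_i$ and creates no dependence on any other coordinate. This proves 1--3.

Expanding the product, we have
\[
G:=\sum_{\hat\theta\subset\theta}(-1)^{\sharp\hat\theta}\cR^{\hat\theta}(F)=(\Id-\cR^{i_p})\cdots(\Id-\cR^{i_1})F.
\]
Applying \eqref{eq:step} $p$ times gives $N_\theta(G)\lesssim\norm{F}$. With no increment, \eqref{eq:N} then reads
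\begin{equation}\label{eq:almost}
\norm{\bE^\eta_\fx G_\fx(\varphi)}_m\lesssim\norm{F}\abs{\varphi}_\flambda\,\flambda^\fgamma_\theta\,\flambda^\fdelta_\eta\,\flambda^\falpha_{\theta^c}\qquad\text{for }\eta\subset\theta,\ \fx_\theta=\fy_\theta,\ \varphi\in C^r_c(Q(\fy,\flambda)).
\end{equation}
Let $\psi$ be as in 4. A fixed partition of unity in the variables of $\theta^c$ splits $\psi$ into boundedly many pieces, each of $C^r$ norm $\lesssim\norm{\psi}_{C^r}$ and supported in a cube $\fc+(0,1)^d$ with $\fc_\theta=\foo$. After rescaling, a non-zero piece is supported in $Q(\fy,\flambda)$ with $\fy=(\fz+\flambda\fc)\vee\foo$, and $\fy_\theta=\fz_\theta=\fx_\theta$. Thus \eqref{eq:almost} implies \eqref{eq:main}.

\medskip
\emph{Uniqueness.} Let $\tilde\cR$ be a second family. We argue by induction on $\sharp\theta$, the case $\theta=\emptyset$ being property 1. Suppose that the families agree for all proper subsets of $\theta\neq\emptyset$, and put $D=\tilde\cR^\theta-\cR^\theta(F)$. We subtract the two versions of \eqref{eq:main} at the base point $\pi^\theta_\fz\fx$. By property 2, for every $\fx$ and every $\eta\subset\theta$,
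\begin{equation}\label{eq:D}
\norm{\bE^\eta_\fz D_\fx(\psi^\flambda_\fz)}_m\lesssim\norm{\psi}_{C^q}\flambda^\fgamma_\theta\,\flambda^\fdelta_\eta\,\flambda^\falpha_{\theta^c}
\end{equation}
whenever $\supp\psi\subset[\frac14,\frac34]^d$ and $[\fz-\flambda,\fz+\flambda]\subset[0,T]^d$. In this part of the proof, constants may depend on everything except the indices $n$ and $k$ below.

We show that $D_\fx(\varphi)=0$ for $\varphi\in C^q_c((0,T)^d)$. By a partition of unity we may assume that $\supp\varphi\subset[\fz+\frac14\fmu,\fz+\frac34\fmu]$, where $\fmu\in(0,1]^d$ and $[\fz-\fmu,\fz+\fmu]\subset(0,T)^d$. Pick one direction $i\in\theta$, let $\varepsilon=2^{-n}$ be small, and write
\[
D_\fx(\varphi)=\sum_kZ_k,\qquad Z_k=D_\fx(\chi_{n,k}\varphi).
\]
There are $O(1/\varepsilon)$ terms. Each $\chi_{n,k}\varphi$ has the form $\psi^{\fmu[4\varepsilon]}_{\pi^i_{k\varepsilon}\fz}$, with $\supp\psi\subset[\frac14,\frac34]^d$ and $\norm{\psi}_{C^q}\lesssim\varepsilon$. Hence \eqref{eq:D}, with $\eta=\emptyset$ and $\eta=\{i\}$, gives
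\[
\norm{Z_k}_m\lesssim\varepsilon^{1+\gamma_i},\qquad\norm{\bE^i_{k\varepsilon}Z_k}_m\lesssim\varepsilon^{1+\gamma_i+\delta_i}.
\]
By property 2 we may take $x_i=0$, and then property 3 shows that $Z_k$ is $\cF^i_{(k+3)\varepsilon}$-measurable. Lemma \ref{lem:mart} yields
\[
\norm{D_\fx(\varphi)}_m\lesssim\varepsilon^{\gamma_i+\delta_i}+\varepsilon^{\gamma_i+1/2},
\]
which tends to $0$ as $n\to\infty$.
\end{proof}

The construction also gives the regularity of the reconstruction, recovering \cite[Corollary 3.18]{BK24}.

\begin{corollary}\label{cor:reg}
For all $\theta\subset[d]$, $\fx,\fy\in[0,T]^d$, $\flambda\in(0,1]^d$ and $\varphi\in C^r_c(Q(\fy,\flambda))$,
\[
\norm{\cR^\theta_\fx(F)(\varphi)}_m\lesssim\norm{F}\abs{\varphi}_\flambda\,\flambda^\falpha.
\]
Moreover, $\cR^\theta(F)$ does not depend on the order in which the operators $\cR^i$, $i\in\theta$, are applied.
\end{corollary}

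\begin{proof}
Proposition \ref{prop:step} gives $N_\emptyset(\cR^\theta(F))\lesssim\norm{F}$, which implies the bound. The existence proof works for any ordering of $[d]$, so the second claim follows from uniqueness.
\end{proof}

\begin{remark}\label{rem:path}
Both our proof and that of \cite{BK24} construct $L_m$-valued functionals. If $r+\alpha_i>0$ for all $i$, a standard argument of Kolmogorov type, based on Corollary \ref{cor:reg} alone, gives versions that are almost surely distributions of order $rd$. We sketch it for convenience; nothing above depends on it.

By a locally finite partition of unity, it suffices to treat $f(\psi)=\cR^\theta_\fx(F)(\zeta\psi)$ with $\zeta\in C^\infty_c((0,T)^d)$. Take $\rho\in C^\infty_c((0,\frac12))$ with integral $1$ and vanishing moments of orders $1,\dots,r-1$. Set $\rho_n=2^n\rho(2^n\cdot)$ for $n\ge0$ and $\rho_{-1}=0$. For $\fn\in\bN^d$ let $a_\fn=\bigotimes_i(\rho_{n_i}+\rho_{n_i-1})$ and $b_\fn=\bigotimes_i(\rho_{n_i}-\rho_{n_i-1})$. The convolutions $a_\fn*b_\fn$ telescope to an approximate identity, so
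\[
f(\psi)=\sum_{\fn}\int f(a_\fn(\cdot-\fy))\,(b_\fn*\psi)(\fy)\,d\fy\qquad\text{in }L_m.
\]
Taylor's formula gives $\norm{b_\fn*\psi}_\infty\lesssim2^{-r\abs{\fn}}\norm{\psi}_{C^{rd}}$. By Corollary \ref{cor:reg}, the variable $X=\sum_\fn2^{-r\abs{\fn}}\int\abs{f(a_\fn(\cdot-\fy))}d\fy$ has finite expectation. On $\{X<\infty\}$, the series converges for all $\psi\in C^{rd}_c$ at once and is bounded by a constant times $X\norm{\psi}_{C^{rd}}$.
\end{remark}

\end{document}
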